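# Exact bounds on the centroid of excess charge and on the charging energy of ionized jellium clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we prove that, on average, the excess charge of a positively ionized jellium sphere is centered outside the jellium edge, by at least the spill-out length of the electrons. This reverses the sign that Payami obtained by fitting Kohn–Sham ionization energies. The proof holds for the exact many-electron ground state, with correlation and shell effects included, and also in Hartree–Fock and Kohn–Sham theory. First, we bound the sum of the charging energies over cluster sizes by its classical value minus a spill-out term, at every density and for every degree of ionization. Second, we derive a sum rule for the centroid itself, which gives the stated bound when the ionization energies are bounded. We then relate the centroid to the capacitance, identify the size correction that biases the fitted centroid, and extend the bounds to stabilized jellium and to ellipsoids.

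## I. INTRODUCTION

In the jellium model (JM), a cluster consists of $N$ electrons and a uniform positive sphere of density $\bar n=3/4\pi r_s^3$, charge $Z$ and radius $R=R_Z=r_sZ^{1/3}$. In atomic units its ground-state energy is

$$E(N,Z)=\inf_{\int n=N}\Big\{F[n]+\int n\,v_Z\,d\mathbf r\Big\}+\frac{3Z^2}{5R},\tag{1}$$

where $v_Z=-3Z/2R+r^2/2r_s^3$ for $r<R$ and $v_Z=-Z/r$ for $r>R$. The functional $F$ contains the kinetic and electron–electron energies. With the Levy–Lieb functional [1], Eq. (1) is the exact many-electron energy. The Hartree–Fock and Kohn–Sham energies have the same form. We use only three properties:

1. $F$ does not depend on the background, and $F[0]=0$.
2. $E$ is finite. For integers $N\le Z$ the infimum is attained by a density $n_{N,Z}$, which need not be unique or spherical.
3. $E(N+1,Z)\le E(N,Z)$.

In the exact theory, property 2 follows from Zhislin's binding argument [2], which needs only the $-Z/r$ tail of the potential. Property 3 holds because an electron can be left at infinity. We write $\epsilon_0=-E(1,0)$, which is zero in the exact theory.

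The $z$-th ionization energy is

$$I_z(Z)=E(Z-z,Z)-E(Z-z+1,Z),\tag{2}$$

so that $I_1=I$ and $I_0=A$ is the electron affinity. Perdew [3] expressed $I$ and $A$ through the work function $W$ and the radial centroid $R+a$ of the excess charge. With the quantum size correction $c$ [4–6], the continuum approximation gives

$$I=W+\frac cR+\frac1{2(R+a)}+O(R^{-2}).\tag{3}$$

Payami [7] fitted Eq. (3) to Kohn–Sham energies for $2\le Z\le100$. He found $a<0$ in both the JM and the stabilized jellium model (SJM) [8], and concluded that the centroid lies inside the jellium. However, $a$ enters Eq. (3) at the order of the remainder. Moreover, numerical results for planar surfaces place the centroid outside [9,10].

The analytical work on clusters rests on continuum or liquid-drop approximations [3–6,11]. The closest exact statements are the planar sum rules of Budd and Vannimenus [12] and the sum-rule bound on the dipole polarizability in terms of the spill-out [13,14]. These concern a half-space or a fixed number of electrons. To our knowledge, the sign of $a$ has not been derived for the ionization of interacting electrons with shell structure.

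To derive it, we define three lengths without assuming any expansion. The *capacitance length* $\alpha_z(Z)$, for $z\ge0$, is given by

$$I_{z+1}-I_z=\frac1R-\frac{\alpha_z}{R^2}.\tag{4}$$

A conductor of radius $R+a$ has $\alpha_z=a+O(1/R)$.

The $z$-th ionization, $z\geq1$, creates the unit positive charge $\rho_z=n_{Z-z+1,Z}-n_{Z-z,Z}$. Its *centroid*, measured from the edge, is

$$a_z=\int\xi\,\rho_z\,d\mathbf r,\qquad 
\xi(r)=\frac{R^2}{Z}\,[v_Z(r)-v_Z(R)]=\begin{cases}(r^2-R^2)/2R,&r<R,\\ R(r-R)/r,&r>R.\end{cases}\tag{5}$$

The coordinate $\xi$ increases with $r$ and differs from $r-R$ by at most $(r-R)^2/R$. For a charge localized at the surface, $a_z$ is therefore the usual centroid up to $O(1/R)$. For the thin shell at $R+a$ used in Ref. [7], it has the same sign as $a$.

The *spill-out length* is

$$\Delta_z(Z)=\frac{R_Z^2}{4\pi\bar nR_{Z+1}^4}\int_{r>R_{Z+1}}n_{Z-z,Z}\,d\mathbf r\ \ge0.\tag{6}$$

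Since $R_{Z+1}-R_Z=O(R^{-2})$, for a large cluster this is the number of electrons outside the jellium divided by $4\pi R^2\bar n$.

These lengths fluctuate with shell filling, so we use the mean

$$\langle x\rangle=\sum_{Z\le M}\frac{x(Z)}{R_Z^2}\Big/\sum_{Z=1}^M\frac1{R_Z^2},\tag{7}$$

where the numerator runs over the sizes for which $x$ is defined. This mean is asymptotically uniform in the radius, and its denominator is $3M^{1/3}/r_s^2+O(1)$. An overbar denotes a further average, with weight $r_s^{-3}$, over a fixed but arbitrarily narrow window $r_1\le r_s\le r_2$. For this average, degenerate ground states are chosen measurably in $r_s$.

Our main results are, for each fixed $z$,

$$\langle\alpha_z\rangle\ge\langle\Delta_z\rangle-O(M^{-1/3}),\tag{8}$$

$$\overline{\langle a_z\rangle}\ge\tfrac12\,\overline{\langle\Delta_{z-1}+\Delta_z\rangle}-O(M^{-1/3}\ln M).\tag{9}$$

Equation (8) needs no further assumption. Equation (9) assumes that $I_z(Z)$ stays bounded as $Z\to\infty$, which Eq. (3) itself presupposes. Both follow from inequalities that hold at every finite $M$.

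## II. CALCULATIONAL SCHEME AND RESULTS

We vary the background charge at fixed $N$ and $r_s$. This device underlies the change-in-self-consistent-field ($\Delta$SCF) formula for the work function [15,16], and concavity in the nuclear charge is familiar for atoms. Here we keep the second-order term with its sign. We then transfer it to changes of $N$ by summing over sizes.

### A. Clusters with the same number of electrons

Differentiating $v_Z$ at fixed $r_s$ gives

$$\frac{\partial v_Z}{\partial Z}=-\frac1{R_Z}+u_Z(r),\qquad u_Z(r)=\max\Big(\frac1{R_Z}-\frac1r,\,0\Big).$$

Hence $v_Z=-3Z/2R_Z+U_Z$ with $U_Z=\int_0^Zu_{Z'}\,dZ'$, and

$$E(N,Z)=h(N,Z)+\frac{3Z^2}{5R}-\frac{3NZ}{2R},\qquad h(N,Z)=\inf_{\int n=N}\Big\{F[n]+\int n\,U_Z\,d\mathbf r\Big\}.\tag{10}$$

Because $u_Z\ge0$, the function $h$ is nondecreasing in $Z$. Also $h(0,Z)=0$ and $h(1,0)=-\epsilon_0$.

For $N\geq 1$ and $Z=N+z$, define

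$$d_z(N)=h(N,Z+1)-h(N,Z),\qquad P_z(N)=\int n_{N,Z}\,u_Z\,d\mathbf r,\qquad s_z(N)=\frac{\Delta_z(Z)}{R_Z^2}.$$

Here $z\ge-1$ for $d_z$, and $z\ge0$ for $P_z$ and $s_z$. We set $P_z(0)=0$.

At every point, $u_{Z'}(r)$ is nonincreasing in $Z'$. Outside the sphere $R_{Z'}$ its derivative is $-k(Z')$, where

$$k(Z)=\frac1{3ZR_Z}=\frac1{4\pi\bar nR_Z^4}$$

is a decreasing function. For $0\le t<1$ it follows that

$$u_Z-u_{Z+t}\ge t\,k(Z+1)\,\theta(r-R_{Z+1}),\qquad u_{Z-t}-u_Z\ge t\,k(Z+1)\,\theta(r-R_{Z+1}).\tag{11}$$

Using $n_{N,Z}$ as a trial density for the backgrounds $Z+1$ and $Z-1$, we get

$$d_z\le\int_0^1\!dt\int n_{N,Z}\,u_{Z+t}\,d\mathbf r,\qquad d_{z-1}\ge\int_0^1\!dt\int n_{N,Z}\,u_{Z-t}\,d\mathbf r.$$

Inserting Eqs. (11) and (6), we obtain for every $N\ge1$ and $z\ge0$

$$d_{z-1}\ge P_z+\tfrac12s_z,\qquad P_z-\tfrac12s_z\ge d_z\ge0.\tag{12}$$

In particular $d_{z-1}-d_z\ge s_z$.

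For $z=0$ this is already a constraint on measurable energies, with no averaging. The second difference in $Z$ of the two explicit terms in Eq. (10), taken at $Z=N$, is $R_N^{-1}[1+O(N^{-2})]$. Writing $E_N=E(N,N)$, we find

$$I(N+1)-A(N-1)+E_{N+1}+E_{N-1}-2E_N\le\frac1{R_N}-\frac{\Delta_0(N)}{R_N^2}+O(R_N^{-7}).\tag{13}$$

### B. The charging energy

Fix $z\ge0$ and let $N=Z-z$. By Eq. (10),

$$I_z(Z)=h(N,Z)-h(N+1,Z)+\frac{3Z}{2R}.\tag{14}$$

Thus $I_{z+1}-I_z$ is the second difference of $h$ in $N$, whereas Eq. (12) controls the second difference in $Z$. To compare them, put

$$B(Z)=h(Z-z+1,Z)-h(Z-z,Z+1).$$

Then $B(Z-1)=h(N,Z-1)-h(N-1,Z)$, and direct substitution gives

$$I_{z+1}(Z)-I_z(Z)=B(Z)-B(Z-1)-[d_{z-1}(N)-d_z(N)].$$

We sum over $Z=z+1,\dots,M$. The end terms are $B(z)=h(1,z)$ and, by Eq. (14), $B(M)=3M/2R_M-I_z(M)-d_z(M-z)$. This yields the exact sum rule

$$\sum_{Z=z+1}^M(I_{z+1}-I_z)=\frac{3M}{2R_M}-\sum_{N=1}^{M-z}(d_{z-1}-d_z)-I_z(M)-d_z(M-z)-h(1,z).\tag{15}$$

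All the terms on the right have a controlled sign: $d_{z-1}-d_z\ge s_z$, $I_z\ge0$, $d_z\ge0$ and $h(1,z)\ge-\epsilon_0$. Therefore, for every $r_s$, every $z\ge0$ and every $M>z$,

$$\boxed{\ \sum_{Z=z+1}^M\big[I_{z+1}(Z)-I_z(Z)\big]\le\frac{3M}{2R_M}-\sum_{Z=z+1}^M\frac{\Delta_z(Z)}{R_Z^2}+\epsilon_0.\ }\tag{16}$$

The first term on the right is the classical value $\int_0^MdZ/R_Z$. It exceeds $\sum_{Z=z+1}^M1/R_Z$ by at most $3(z+1)^{2/3}/2r_s$. With Eq. (4) we get

$$\sum_{Z=z+1}^M\frac{\alpha_z-\Delta_z}{R_Z^2}\ge-\frac{3(z+1)^{2/3}}{2r_s}-\epsilon_0,$$

which proves Eq. (8).

### C. The centroid

Let $z\ge1$, and split Eq. (5) as $a_z=a_z^{\rm in}+a_z^{\rm out}$, the contributions from $r<R$ and $r>R$.

Outside the jellium $\xi=R^2u_Z$, so

$$\frac{a_z^{\rm out}(Z)}{R_Z^2}=P_{z-1}(Z-z+1)-P_z(Z-z).$$

We sum over $Z=z,\dots,M$ and pair the terms with equal electron number. With $L=M-z+1$,

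$$\sum_{Z=z}^M\frac{a_z^{\rm out}}{R_Z^2}=P_{z-1}(L)+\sum_{N=1}^{L-1}[P_{z-1}(N)-P_z(N)].\tag{17}$$

Equation (12) gives $P_{z-1}-\frac12s_{z-1}\ge d_{z-1}\ge P_z+\frac12s_z$, and also $P_{z-1}(L)\ge\frac12s_{z-1}(L)$. Since $\Delta_z(z)=0$, we obtain

$$\sum_{Z=z}^M\frac{a_z^{\rm out}}{R_Z^2}\ge\sum_{Z=z}^M\frac{\Delta_{z-1}+\Delta_z}{2R_Z^2}.\tag{18}$$

For the inner part we vary $R$ at fixed $Z$:

$$\frac{\partial v_Z}{\partial R}\Big|_Z=-\frac{3Z}{R^3}\,\xi(r)\,\theta(R-r).$$

This derivative is bounded by $3Z/2R^2$. Hence $E(N,Z)$ is locally Lipschitz in $r_s$, and so is differentiable for almost every $r_s$. At such a value, the energy evaluated with any fixed minimizer touches $E$ from above and has the same derivative. The background self-energy cancels in Eq. (2), leaving $\partial I_z/\partial R=3Za_z^{\rm in}/R^3$. Equivalently,

$$\frac{a_z^{\rm in}}{R^2}=\frac{r_s}{3Z}\,\frac{\partial I_z}{\partial r_s}.\tag{19}$$

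This is a finite-size, many-electron form of the Budd–Vannimenus rule [12]. Adding Eqs. (18) and (19), we have for every $M\ge z$ and almost every $r_s$

$$\boxed{\ \sum_{Z=z}^M\frac{a_z}{R_Z^2}\ge\sum_{Z=z}^M\frac{\Delta_{z-1}+\Delta_z}{2R_Z^2}+\frac{r_s}3\frac{\partial}{\partial r_s}\sum_{Z=z}^M\frac{I_z(Z)}Z.\ }\tag{20}$$

Now divide by $r_s^{-2}\sum_{Z=1}^M Z^{-2/3}$ and average over the window. The weight $r_s^{-3}$ makes the last term a total derivative, so

$$\overline{\langle a_z^{\rm in}\rangle}=\frac{\sum_{Z=z}^M\big[I_z(Z;r_2)-I_z(Z;r_1)\big]/Z}{3\,\big(\int_{r_1}^{r_2}r_s^{-3}\,dr_s\big)\sum_{Z=1}^MZ^{-2/3}}.\tag{21}$$

For bounded $I_z$ this is $O(M^{-1/3}\ln M)$, which proves Eq. (9). The weaker condition $I_z=o(R)$ still gives an error that tends to zero. If $\partial I_z/\partial r_s$ is bounded, the window is unnecessary.

Ref. [7] rejected $a>0$ on the ground that there is no positive charge outside the jellium. The excess charge, however, is a deficit of electrons. Equations (18) and (21) show that its mean displacement comes from the depletion of the spill-out tail.

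### D. Relation between the centroid and the capacitance

The continuum approximation identifies $a_z$ with $\alpha_z$. We now show how far this survives in the exact theory. Assume that $E_{Z+1}-E_Z$, and $I_z(Z)$ for each fixed $z$, are bounded uniformly in $Z$ and over the window.

By Eq. (10),

$$d_{-1}(N)=E_N-E_{N-1}+A(N-1)+O(1/R),$$

which is bounded. By Eq. (12), all the $d_z$ and $P_z$ are then bounded. Equations (15) and (17) become

$$\sum_{Z\le M}\frac{\alpha_z}{R_Z^2}=\sum_{N=1}^M(d_{z-1}-d_z)+O(1),\qquad\sum_{Z\le M}\frac{a_z^{\rm out}}{R_Z^2}=\sum_{N=1}^M(P_{z-1}-P_z)+O(1).$$

Equation (12) also gives $d_0-d_{m-1}\le P_0-P_m\le d_{-1}-d_m$ for every $m\ge1$. Summing over $z$ and using Eq. (21), we obtain

$$\sum_{z=1}^{m-1}\overline{\langle\alpha_z\rangle}\ \le\ \sum_{z=1}^m\overline{\langle a_z\rangle}\ \le\ \sum_{z=0}^m\overline{\langle\alpha_z\rangle},\tag{22}$$

up to errors $O(M^{-1/3}\ln M)$.

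The centroid of the total excess charge of an $m$-fold ion is $m^{-1}\sum_{z=1}^m a_z$. Suppose the mean capacitance length tends to a value $\alpha$ independent of $z$. Then the mean of this centroid lies asymptotically between $(1-1/m)\alpha$ and $(1+1/m)\alpha$.

### E. What a fit of the ionization energy measures

Write $x\simeq y$ if $\sum_{Z\le M}(x-y)=o(M^{1/3})$. This relation resolves terms of order $R^{-2}$ and discards oscillations that cancel in the sum. The quantity $P_0(Z)$ is the spherically averaged electrostatic potential at the edge of the neutral cluster.

In this subsection only, we assume liquid-drop expansions for the *neutral* clusters:

$$E_M=eM+4\pi\sigma R_M^2+2\pi\gamma R_M+o(R_M),\qquad P_0\simeq p_0+\frac{p_1}R+\frac{p_2}{R^2}.\tag{23}$$

Here $e$, $\sigma$ and $\gamma$ are the bulk, surface and curvature energies. Define $\beta=2R^2(P_0-d_0)$. By Eq. (12), $\beta\ge\Delta_0$.

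We sum Eq. (14) with $z=1$ and use $\sum_{Z\le M}Z^{2/3}=\frac35M^{5/3}+\frac12M^{2/3}+O(1)$. This gives

$$\sum_{Z=1}^MI(Z)=\sum_{N=1}^{M-1}d_0(N)-E_M+\frac{3M}{4R_M}+O(1).$$

The sum on the right may be extended to $N=M$, because $0\le d_0(M)\le P_0(M)=o(M^{1/3})$. Inserting Eq. (23), with $dZ=4\pi\bar nR^2\,dR$, we find

$$I\simeq W+\frac{c+\frac12}R+\frac{c_2-\frac12\beta}{R^2},\tag{24}$$

$$W=p_0-e,\qquad c=p_1-\frac{2\sigma}{\bar n},\qquad c_2=p_2-\frac{\gamma}{2\bar n}.$$

The first two coefficients are of the known $\Delta$SCF type [5,6,15,16]. A second-order correction to the chemical potential appears in the liquid-drop treatment of Ref. [11]. Equation (24) separates that correction, fixed by the neutral clusters alone, from a charging term of definite sign.

Suppose that the three explicit terms of Eq. (3), with these $W$ and $c$ and a parameter $a_{\rm fit}$, reproduce $I$ in the sense $\simeq$. Then

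$$a_{\rm fit}=\lim_{M\to\infty}\langle\beta\rangle-2c_2,\qquad \beta\ge\Delta_0.\tag{25}$$

Even with unlimited data, a fit of $I$ alone returns a length shifted by $-2c_2$. A negative value then implies $c_2>0$ and does not locate the excess charge. Fitting $I-A$ avoids this bias, since Eq. (15) contains no such term.

### F. Stabilized jellium

The SJM adds $D\int n\,\theta(R-r)\,d\mathbf r$ to the energy, where $D=\langle\delta v\rangle_{\rm WS}$ [8]. It also adds a term that depends only on the background and cancels in $I_z$. We include the first term in $h$ and hold $D$ fixed when $r_s$ is varied. We assume that the spherically averaged ground-state densities $n(r)$ are continuous and uniformly bounded.

Let $q_+$ and $q_-$ be the numbers of electrons in the shells $R_Z<r<R_{Z+1}$ and $R_{Z-1}<r<R_Z$, and let $q_0=n(R_Z)/\bar n$. The trial densities of Sec. II A now give

$$d_z\le P_z-\tfrac12s_z+Dq_+,\qquad d_{z-1}\ge P_z+\tfrac12s_z+Dq_-.$$

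These imply the first two inequalities of Eq. (12), with $P_z$ and $s_z$ replaced by

$$\tilde P_z=P_z+Dq_0,\qquad\tilde s_z=s_z+2\min\{D(q_0-q_+),\,D(q_--q_0)\}.$$

The bounds $d_z\ge0$ and $h(1,z)\ge-\epsilon_0$ are weakened only by constants. The right side of Eq. (19) gains the term $D\rho_z(R)/\bar n$. This is exactly the term needed to replace $P$ by $\tilde P$ in Eq. (17). Hence Eqs. (8) and (9) hold with $\Delta_z$ replaced by $\tilde\Delta_z=R^2\tilde s_z$.

For a profile with a continuous slope at the edge, to leading order,

$$\tilde\Delta=\Delta-\frac{D\,n'(R)}{4\pi\bar n^2}.\tag{26}$$

For $r_s\gtrsim4.18$ one has $D\ge0$. If the density decreases through the edge, then $\tilde\Delta\geq\Delta$ and the JM conclusion is unchanged. For $D<0$, the lower bound is positive whenever $|D\,n'(R)|<4\pi\bar n^2\Delta$.

### G. Ellipsoidal clusters

Consider JM backgrounds that are similar ellipsoids $\Omega_Z=Z^{1/3}\Omega_1$. Let $C_Z$ be the classical capacitance, $\ell_Z$ the smallest semi-axis, and $R_Z$ the radius of the sphere of equal volume.

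By Newton's theorem [17], the layer added when $Z$ increases has a constant potential inside $\Omega_Z$. Hence $\partial v_Z/\partial Z=-1/C_Z+u_Z$, where $u_Z$ vanishes inside, is harmonic and positive outside, and tends to $1/C_Z$ at infinity. By scaling, outside $\Omega_Z$,

$$-\frac{\partial u_Z}{\partial Z}=\frac{u_Z+\mathbf r\cdot\nabla u_Z}{3Z}.$$

The numerator is harmonic. On the surface, with outward normal $\boldsymbol\nu$, it equals $(\mathbf r\cdot\boldsymbol\nu)^2/R_Z^3\ge\ell_Z^2/R_Z^3$. At infinity it equals $1/C_Z$, which is also at least $\ell_Z^2/R_Z^3$ because $C_Z$ does not exceed the largest semi-axis. The minimum principle then gives $-\partial u_Z/\partial Z\ge(\ell_Z/R_Z)^2k(Z)$ throughout the exterior.

The proof of Eq. (16) now applies unchanged. The classical term becomes $3M/2C_M$. The spill-out is counted outside $\Omega_{Z+1}$ and multiplied by the shape factor $(\ell_Z/R_Z)^2$.

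## III. SUMMARY AND CONCLUSIONS

We have derived two inequalities, Eqs. (16) and (20), for jellium clusters of any size and degree of ionization. They hold for the exact many-electron problem and for any variational approximation with the three properties of Sec. I.

They show that the mean capacitance radius and the mean centroid of excess charge exceed the jellium radius by at least the spill-out length. A size-independent negative centroid, as reported in Ref. [7], is therefore impossible in the JM. Equation (25) shows that the parameter fitted there is shifted by the second-order size correction to the work function.

The results have the following limits. They concern means over sizes, and say nothing about the sign of $a_z$ for one particular cluster. Equations (9) and (22) assume bounded energy differences, while Eqs. (8), (16) and (20) do not. We have not proved a size-independent positive lower bound on the spill-out, so the limiting centroid is shown to be nonnegative in general, and positive whenever the mean spill-out length stays positive. In the SJM with $D<0$, the sign is decided only under the criterion given after Eq. (26).
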